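\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{cor}[theor]{Corollary}
\newtheorem{lemma}[theor]{Lemma}
\def\mZ{{\mathbb Z}}\def\mQ{{\mathbb Q}}\def\mF{{\mathbb F}}
\def\mP{{\mathbb P}}\def\mG{{\mathbb G}}
\def\CC{{\cal C}}\def\CJ{{\cal J}}\def\CO{{\cal O}}\def\mfm{{\mathfrak m}}
\def\Mod{{\rm mod}}\def\var{{\rm var}}\def\Lie{{\rm Lie}}
\def\End{{\rm End}}\def\Hom{{\rm Hom}}\def\Cl{{\rm Cliff}}
\title{On the isogeny class of the Jacobian of a curve with many moduli in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $C$ be the geometric generic curve of a subvariety of codimension $c$ of the moduli space of curves of genus $g$ in characteristic $p>0$. Suppose that $g\geqslant 34c+49$. We prove that every curve whose Jacobian is isogenous to that of $C$ is a Frobenius twist of $C$. This is a positive characteristic counterpart of a theorem of Marcucci, Naranjo and Pirola. There is no restriction on $p$ or on the degree of the isogeny, and $C$ need not be ordinary. As a consequence, a family of curves over a finite field with sufficiently many moduli is generically determined, up to Frobenius twist, by the zeta functions of its fibres.
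\end{abstract}

\section{Introduction}

Fix a prime number $p$ and an algebraically closed field $k$ containing $\mF_p$. Unless stated otherwise, curves are smooth, proper and connected. Let $M_g$ be the coarse moduli scheme over $\mF_p$ of curves of genus $g\geqslant 2$.

If $C/k$ is a curve of genus $g$, we write $J(C)$ for its Jacobian. We write $\Mod(C)$ for its {\it number of moduli}, that is, the dimension of the closure of the corresponding point of $M_g$. For $n\in\mZ$, the {\it Frobenius twist} $C^{(p^n)}$ is the base change of $C$ by the automorphism $x\mapsto x^{p^n}$ of $k$. The relative Frobenius morphism provides quasi-isogenies
$$F^n:J(C)\to J(C^{(p^n)}).$$
So the isogeny class of $J(C)$ can at best determine $C$ up to Frobenius twist. Our main result says that it does so when $C$ has enough moduli.

\begin{theor}\label{main}
Let $C/k$ be a curve of genus $g$ and $p$-rank $g-h$, with $\Mod(C)=3g-3-c$. Suppose that
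\begin{equation}\label{bound}
g\geqslant 10c+24h+49.
\end{equation}
Let $C'/k$ be a curve such that $J(C')$ is isogenous to $J(C)$. Then
\begin{itemize}
\item[\rm (a)] there is a unique $n\in\mZ$ such that $C'\simeq C^{(p^n)}$;
\item[\rm (b)] the group $\Hom(J(C),J(C^{(p^n)}))$ is generated by $F^n$ if $n\geqslant 0$, and by the iterated Verschiebung if $n\leqslant 0$.
\end{itemize}
\end{theor}

The curves of $p$-rank $g-h$ form a locus of pure codimension $h$ in $M_g$ (see \cite[Th. 2.3]{FG}). Hence $h\leqslant c$, and (\ref{bound}) holds whenever $g\geqslant 34c+49$.

Over the complex numbers, Bardelli and Pirola proved in \cite{BP} that a very general curve of genus $\geqslant 4$ is determined by the isogeny class of its Jacobian. Marcucci, Naranjo and Pirola proved the same for the very general point of any subvariety of codimension $c>0$, provided $g>3c+4$ (see \cite[Th. 1.1]{MNP}). See \cite{NP} and \cite{dGFS} for hyperelliptic curves and for powers of Jacobians. In characteristic $p$, the problem of finding Jacobians that are isogenous to no other Jacobian is discussed by Lam and Shankar in \cite[par. 1.1]{LS}, following a question of de Gaay Fortman. They obtain a finiteness result for ordinary Jacobians with big monodromy. Theorem \ref{main} (b) also contains the equality $\End(J(C))=\mZ$, which Luo and Watanabe proved for the generic points of divisors, for all $g\geqslant 3$ (see \cite{LW}).

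The proof in \cite{MNP} uses the isogeny to put the two canonical curves in the same projective space and to identify their first order variations. Neither is possible when $p$ divides the degree of the isogeny. The isogeny may then vanish on differentials, and the correspondence between the two moduli points may be inseparable, with different exponents in different directions. Outside the ordinary locus it is not even clear that this correspondence is finite, since isogeny classes may contain continuous families. Most of our work consists in dealing with these phenomena. The resulting bound (\ref{bound}) is linear in $c$, like that of \cite{MNP}, but its constants are larger and we do not expect them to be optimal.

Theorem \ref{main} will be deduced from a formal statement, which only involves $p$-divisible groups. It requires two definitions.

Let $b\geqslant 0$. Call a curve $C$ of genus $g$ {\it $b$-general} if for every separable morphism of curves $C\to Y$ of degree $d$ with $2\leqslant d\leqslant 2g-2$, we have $Y\simeq\mP^1$ and $2d\geqslant g+2-b$. The gonality $\gamma$ of such a curve satisfies $2\gamma\geqslant g+2-b$.

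Let $A$ be a complete noetherian local $k$-algebra with residue field $k$ and let $\CC/A$ be a deformation of $C$. Let $I\subseteq A$ be the ideal generated by the image of the maximal ideal of the universal deformation ring of $C$ over $k$. We put
$$\var(\CC):=\dim A-\dim A/I.$$

\begin{theor}\label{formal}
Let $c,h\geqslant 0$ and $g$ satisfy {\rm (\ref{bound})}. Let $\CC$ and $\CC'$ be deformations over $A$ of curves $C$ and $C'$ of genus $g$, and let $\CJ$ and $\CJ'$ be their Jacobians. Suppose that $C$ is $c$-general, that $\var(\CC)\geqslant 3g-3-c$ and that all the fibres of $\CJ$ have $p$-rank $g-h$. Let $\phi:\CJ[p^\infty]\to\CJ'[p^\infty]$ be an isogeny, with special fibre $\phi_0$. Then
\begin{itemize}
\item[\rm (a)] $\End(\CJ[p^\infty])=\mZ_p$;
\item[\rm (b)] $\var(\CC')\geqslant 3g-3-c-h$.
\end{itemize}
Suppose in addition that $C'$ is $(c+h)$-general. Then
\begin{itemize}
\item[\rm (c)] there are $a,n\in\mZ$ such that $p^aF^n\circ\phi_0$ is an isomorphism;
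\item[\rm (d)] if $\phi$ is an isomorphism, then $C'\simeq C$; if $h=0$, then $C'$ is a Frobenius twist of $C$.
\end{itemize}
\end{theor}

The facts about curves that enter the proof are collected in the next proposition. If $W$ and $U$ are spaces of sections of line bundles on $C$, we write $WU$ for the span of their products. We view an element $\xi\in H^1(C,T_C)$ as a linear form on $H^0(C,\omega_C^2)$. It defines a symmetric bilinear form $\beta_\xi(\alpha,\alpha'):=\xi(\alpha\alpha')$ on $H^0(C,\omega_C)$, whose rank we call the {\it rank} of $\xi$.

\begin{prop}\label{geom}
Suppose that $g\geqslant 5b+10$.
\begin{itemize}
\item[\rm (a)] The curves that are not $b$-general lie in a closed subset of $M_g$ of codimension $>b$.
\end{itemize}
Now let $C$ be a $b$-general curve of genus $g$ and let $\rho\geqslant 0$ satisfy $3\rho<g-b-9$.
\begin{itemize}
\item[\rm (b)] If $L$ is a line bundle of degree $\leqslant 2g-2$ and $0\not=W\subseteq U\subseteq H^0(C,L)$ are subspaces, then $\dim WU\geqslant\dim U+2\dim W-6$.
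\item[\rm (c)] If $\xi\in H^1(C,T_C)$ has rank $\rho$, then there is an effective divisor $D$ of degree $\rho$ such that $\xi$ vanishes on $H^0(\omega_C^2(-D))$ and $\ker\beta_\xi=H^0(\omega_C(-D))$.
\item[\rm (d)] A linear subspace of $H^1(C,T_C)$ whose elements all have rank $\leqslant\rho$ has dimension $\leqslant\rho$.
\end{itemize}
\end{prop}

We give two applications of Theorem \ref{main}. The first is its special case $c=h$.

\begin{cor}
Suppose that $g\geqslant 34h+49$. Let $C$ be the geometric generic curve of an irreducible component of the locus of $p$-rank $g-h$ in $M_g$. Then the Jacobians isogenous to $J(C)$ are exactly those of the Frobenius twists of $C$.
\end{cor}

The second concerns point counts.

\begin{cor}\label{zeta}
Let $S$ be a smooth connected variety over a finite field of characteristic $p$, with function field $K$. Let $\CC$ and $\CC'$ be smooth proper families of curves of genus $g$ over $S$. Suppose that the image of the morphism $S\to M_g$ defined by $\CC$ has codimension $c$, where $g\geqslant 34c+49$. Suppose that $\CC_s$ and $\CC'_s$ have the same zeta function for every closed point $s\in S$. Then for some $n\geqslant 0$ there is a $K$-isomorphism $\CC'_K\simeq\CC_K^{(p^n)}$ or $\CC_K\simeq(\CC'_K)^{(p^n)}$.
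\end{cor}

{\bf Proof} (of Corollary \ref{zeta}). Let $\ell\not=p$ be a prime. By the theorem of Zarhin and Mori (see \cite[chap. XII]{MB}), the rational $\ell$-adic Tate module of an abelian variety over $K$ is a semisimple Galois module, which determines the variety up to isogeny. By Chebotarev's theorem, the Jacobians of $\CC_K$ and $\CC'_K$ are therefore isogenous. Theorem \ref{main} gives the required isomorphism over $\bar K$. The curves are not hyperelliptic and their Jacobians have endomorphism ring $\mZ$, so they have no non-trivial automorphisms. The relevant scheme of isomorphisms is thus finite and unramified over $K$ with exactly one geometric point, and this point is rational. \qed

\section{Proof of \ref{main}, \ref{formal} \& \ref{geom}}

We shall often use the elementary inequality
\begin{equation}\label{hopf}
\dim WU\geqslant\dim W+\dim U-1
\end{equation}
for non-zero spaces of sections $W$ and $U$. It follows by considering orders of vanishing at one point. For effective divisors $D$ and $D'$, we write $D\wedge D'$ and $D\vee D'$ for their infimum and supremum.

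\subsection{Proof of Proposition \ref{geom}}

The arguments of this subsection are adaptations of classical ones. We give them in full, because the general position theorem is not available in characteristic $p$.

We begin with (a). Let $\pi:C\to Y$ be separable of degree $d$ with $2\leqslant d\leqslant 2g-2$, and let $g_Y$ be the genus of $Y$. The sheaf $N:=\pi^*T_Y/T_C$ has length $2g-2-d(2g_Y-2)$. The space $T^1$ of first order deformations of $(C,Y,\pi)$ lies in an exact sequence
$$0\to H^0(T_Y)\to H^0(N)\to T^1\to H^1(T_Y)\to 0,$$
so that $\dim T^1=2g-2-(2d-3)(g_Y-1)$. If $g_Y\geqslant 1$, or if $g_Y=0$ and $2d<g+2-b$, this number is less than $3g-3-b$. Since the triples $(C,Y,\pi)$ form an algebraic stack of finite type over $\mF_p$, (a) follows.

From now on $C$ is $b$-general. Its gonality $\gamma$ satisfies $5\gamma>2g-2$.

For (b) we use Castelnuovo's method, with the weak form of uniform position that holds in every characteristic (compare \cite{Ballico}). Let $r:=\dim W$. If $r\leqslant 5$, then (\ref{hopf}) suffices, so let $r\geqslant 6$. Let $Y\subseteq\mP^{r-1}$ be the possibly singular image of $C$ under the map defined by $W$. Let $d$ be its degree and $\widetilde Y$ its normalization.

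We claim that $d\geqslant 2r-3$. If not, then $\CO_{\widetilde Y}(1)$ is non-special by Clifford's theorem, so the genus of $\widetilde Y$ is at most $d+1-r\leqslant r-3<g$. The morphism $C\to\widetilde Y$, whose degree is at most $2g-2$, is then not purely inseparable. Since $C$ is $b$-general, $\widetilde Y$ is rational. Hence $5\gamma\leqslant d\gamma\leqslant 2g-2$, which is a contradiction.

Let $w\in W$ be general and let $\Gamma$ be the corresponding hyperplane section of $Y$. It consists of $d$ distinct points. For $\Delta\subseteq\Gamma$, let $\nu(\Delta)$ be the number of conditions that $\Delta$ imposes on quadrics. Choose a preimage in $C$ of each point of $\Gamma$ and evaluate $WU$ at these points. The kernel contains $wU$, and the image of $W^2$ has dimension $\nu(\Gamma)$. So $\dim WU\geqslant\dim U+\nu(\Gamma)$. Setting $N:=r-1$, it suffices to show that $\nu(\Gamma)\geqslant 2N-2$.

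For $i\leqslant N$, consider the tuples formed by a hyperplane and $i$ linearly independent points of $Y$ lying on it. They form an irreducible variety of dimension $N$, which is quasi-finite over the dual projective space. Therefore $\Gamma$ has rank $N$, and the number of points of $\Gamma$ in the span of $i$ independent points of $\Gamma$ depends only on $i$. Let $i$ be the least integer for which this number exceeds $i$. Then $2\leqslant i\leqslant N$, and any $i$ points of $\Gamma$ are independent.

If $i=N$, then any $2N-1$ points of $\Gamma$ impose independent conditions on quadrics, as one sees using pairs of hyperplanes. Since $d\geqslant 2N-1$, we are done in this case.

If $i<N$, choose a chain $\Gamma_i\subset\dots\subset\Gamma_N=\Gamma$, where $\Gamma_j$ has rank $j$ and is the intersection of $\Gamma$ with a linear space. Multiplying by a linear form that cuts out $\Gamma_j$ in $\Gamma_{j+1}$ shows that
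$$\nu(\Gamma_{j+1})\geqslant\nu(\Gamma_j)+{\rm rank}(\Gamma_{j+1}\setminus\Gamma_j).$$
Fix a set of $i$ points in $\Gamma_j$ and a point $x\in\Gamma_{j+1}\setminus\Gamma_j$. For each subset $\sigma$ consisting of $i-1$ of the fixed points, the span of $\sigma\cup\{x\}$ contains a further point $x_\sigma\in\Gamma$. By the minimality of $i$, the points $x_\sigma$ lie outside $\Gamma_j$ and are pairwise distinct. So $\Gamma_{j+1}\setminus\Gamma_j$ has rank at least $i$. We obtain $\nu(\Gamma)\geqslant i+i(N-i)\geqslant 2N-2$, which proves (b).

For (c) we need a bound on the Clifford index. A sharper bound in characteristic $0$ is due to Coppens and Martens \cite{CM}. For a line bundle $L$, put
$$\Cl(L):=\deg L-2h^0(L)+2=g+1-h^0(L)-h^1(L).$$

\begin{lemma}\label{cliff}
If $h^0(L)\geqslant 2$ and $h^1(L)\geqslant 2$, then $3\,\Cl(L)\geqslant g-b-9$.
\end{lemma}

{\bf Proof} (of \ref{cliff}). We may suppose that $\kappa:=\Cl(L)$ is minimal among such bundles and, by Serre duality, that $d:=\deg L\leqslant g-1$. Let $r:=h^0(L)$, so that $d=\kappa+2r-2$. We have $\gamma\leqslant d-r+2=\kappa+r$, and $h^0(L^2)\geqslant 3r-6$ by (b).

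If $h^1(L^2)\geqslant 2$, then $\kappa\leqslant\Cl(L^2)\leqslant 2\kappa-2r+10$. Hence
$$g+2-b\leqslant 2\gamma\leqslant 2\kappa+2r\leqslant 3\kappa+10.$$
If $h^1(L^2)\leqslant 1$, then $3r-6\leqslant 2d+2-g$, that is, $g\leqslant 2\kappa+r+4$. Since $2r\leqslant g+1-\kappa$, this gives $g\leqslant 3\kappa+9$. \qed

Over the complex numbers, (c) is essentially the main tool of \cite{MNP}. To prove it, let $0\to\CO_C\to E\to\omega_C\to 0$ be the extension with class $\xi$. Then $h^0(E)=g+1-\rho$. By a theorem of Nagata \cite{Nagata}, a bundle $E$ of rank $2$ on a curve of genus $g$ has a line subbundle $M$ with $2\deg M\geqslant\deg E-g$. Here this gives $\deg M\geqslant(g-2)/2>0$. So $M$ maps non-trivially to $\omega_C$, and we have $M=\omega_C(-D)$ and $E/M=\CO(D)$ for an effective divisor $D$.

The extension splits over $\omega_C(-D)$, which means that $\xi$ vanishes on $H^0(\omega_C^2(-D))$. From $h^0(E)\leqslant h^0(M)+h^0(\CO(D))$ we get $\Cl(M)\leqslant\rho$. If we had $h^0(M)\leqslant 1$, then $\Cl(M)\geqslant\deg M>\rho$. So $h^0(M)\geqslant 2$, and Lemma \ref{cliff} forces $h^0(\CO(D))=1$. Thus $\deg D=\Cl(M)\leqslant\rho$. Finally, $\ker\beta_\xi$ has codimension $\rho$ and contains $H^0(\omega_C(-D))$, which has codimension $\deg D$. This proves (c).

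We finish with (d). For $\xi$ of rank $\leqslant\rho$, let $D_\xi$ be a divisor as in (c). Suppose that $\xi$ vanishes on $H^0(\omega_C^2(-D))$, where $D$ is effective of degree $\leqslant 2\rho$. Since $H^1(\omega_C^2(-(D\vee D_\xi)))=0$, the form $\xi$ then vanishes on $H^0(\omega_C^2(-(D\wedge D_\xi)))$. So its rank is at most $\deg(D\wedge D_\xi)$, and therefore $D_\xi\leqslant D$.

Now let $\xi$ have maximal rank in the given subspace, and let $\eta$ be any element of that subspace. By the above, $D_{\xi+t\eta}\leqslant D_\xi+D_\eta$ for all $t\in k$. Hence two distinct values of $t$ give the same divisor $D$, and both $\xi$ and $\eta$ vanish on $H^0(\omega_C^2(-D))$. It follows that $D_\xi\leqslant D$, and $D=D_\xi$ by maximality. So the whole subspace vanishes on $H^0(\omega_C^2(-D_\xi))$, which has codimension at most $\rho$ in $H^0(\omega_C^2)$. \qed

\subsection{Proof of Theorem \ref{formal}}

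The method is to compare the orders to which $\CC$ and $\CC'$ are constant along formal arcs. The comparison is made by a pairing that extends the Serre--Tate parameters to non-ordinary abelian varieties.

We keep the assumptions of the theorem, except that we allow $\phi$ to be a quasi-isogeny. Write $J:=J(C)$, $V:=H^0(C,\omega_C)$, $Q:=H^0(C,\omega_C^2)$ and $f:=g-h$. The corresponding objects for $C'$ carry a prime. A dagger denotes the adjoint with respect to the principal polarizations.

Let $T:=\varprojlim J[p^n](k)$, which is free of rank $f$ over $\mZ_p$, and let $\widehat J$ be the formal group of $J$. By Cartier duality, each $y\in T$ defines a character $\chi_y:\widehat J\to\widehat\mG_m$. Let $\omega_y\in V=\Lie(J)^\vee$ be its differential. The characters attached to a basis of $T$ identify the multiplicative factor of $\widehat J$ with $\widehat\mG_m^f$. So $y\mapsto\omega_y$ identifies $T\otimes k$ with a subspace $U\subseteq V$ of codimension $h$.

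An {\it arc} is a local $k$-homomorphism $A\to k[[s]]$. The universal deformation ring of $C$ is a power series ring with cotangent space $Q$. Given an arc, define $e$ by $I\,k[[s]]=(s^e)$, with $e=\infty$ if this ideal vanishes. If $e<\infty$, then modulo $s^{e+1}$ the curve $\CC$ is the pull-back, by $\epsilon\mapsto s^e$, of a deformation over $k[\epsilon]/(\epsilon^2)$. We write $\xi\in Q^\vee$ for the class of this deformation, which is non-zero. If $e=\infty$ we put $\xi=0$. In the same way, $\CC'$ gives $e'$ and $\xi'$.

Let $O$ be the ring of integers of a completed algebraic closure of $k((s))$. Let $\mfm$ be its maximal ideal and $v$ its valuation, with $v(s)=1$. Let $G$ be a $p$-divisible formal group over $k$. For $P\in G(O)$, let $v(P)$ be the least valuation of a coordinate of $P$. Homomorphisms do not decrease $v$. We have $v(FP)=p\,v(P)$, and hence $v(pP)\geqslant p\,v(P)$. Multiplication by $p$ is bijective on $G(O)$, which is thus a $\mQ_p$-vector space. We write all these groups additively, including $\widehat\mG_m(O)$. In the latter group we have
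\begin{equation}\label{scale}
v(\lambda P)=p^{{\rm ord}_p(\lambda)}\,v(P)\qquad(\lambda\in\mQ_p^*).
\end{equation}

Fix an arc and let $x=(x_n)_{n\geqslant 1}\in T$. The reduction map $\CJ[p^n](O)\to J[p^n](k)$ is surjective by flatness. It is bijective because the $p$-rank is constant. Let $\tilde x_n$ be the lift of $x_n$. Over $O/sO$ the abelian scheme $\CJ$ is the base change of $J$, so $\tilde x_n-x_n$ is a point of $\widehat J(O/sO)$. Choose a lift $P_n\in\widehat J(O)$ of this point. Then $v(pP_{n+1}-P_n)\geqslant 1$, so that
$$\Pi(x):=\lim_{n\to\infty}p^nP_n\in\widehat J(O)$$
exists and is independent of the choices. We put
$$q(x,y):=\chi_y(\Pi(x))\in\widehat\mG_m(O).$$
The limit is the usual one from rigidity theory (see \cite[par. 1]{Katz} and \cite[par. 3.1]{SW}). For $h=0$, $q$ is the Serre--Tate pairing, up to sign.

The map $\Pi$ is $\mZ_p$-linear, and we extend it to $T\otimes\mQ_p$. A homomorphism of $p$-divisible groups over $k[[s]]$ agrees over $O/sO$ with the base change of its special fibre. So the construction is functorial, and
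\begin{equation}\label{funct}
\Pi'(\phi_0x)=\phi_0(\Pi(x)),\qquad q'(\phi_0x,y')=q(x,\phi_0^\dagger y').
\end{equation}
The same formulae hold for endomorphisms of $\CJ[p^\infty]$.

\begin{lemma}\label{lead}
If $e=\infty$, then $\Pi=0$. If $e<\infty$, then in coordinates on $\widehat J$ we have
$$\Pi(x)\equiv\pm s^e\,\beta_\xi(\omega_x,\cdot)\pmod{s^e\mfm}$$
for all $x\in T$, with a sign independent of $x$. In particular, for $x,y\in T$ we have $v(q(x,y))\geqslant e$, with equality if and only if $\xi(\omega_x\omega_y)\not=0$.
\end{lemma}

{\bf Proof} (of \ref{lead}). If $e=\infty$, we may take $P_n=0$. So let $e<\infty$. Since $\CJ$ is constant modulo $s^e$, we may choose the $P_n$ to lift $\tilde x_n-x_n\in\widehat J(O/s^eO)$. Then $v(\Pi(x)-pP_1)\geqslant pe>e$, and it is enough to compute $pP_1$.

Let $J_\epsilon$ be the Jacobian of the first order deformation with class $\xi$. Its Kodaira--Spencer class is $\pm\beta_\xi$ (see \cite[par. 2]{OS}). The Weil restriction of $J_\epsilon$ to $k$ is an extension of $J$ by the vector group $\Lie(J)$. Its local sections are the local trivializations of $J_\epsilon$, so its class is also $\pm\beta_\xi$. In other words, it is the push-out of the universal vector extension of $J$ along $\pm\beta_\xi:V\to\Lie(J)$. In the universal extension, $p$ times any lift of $x_1$ is $\pm\omega_x$ (see \cite[chap. I, par. 1--2]{MM}). So if $z\in J_\epsilon(k[\epsilon]/(\epsilon^2))$ lifts $x_1$, then
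$$pz=\pm\epsilon\,\beta_\xi(\omega_x,\cdot).$$

We now work over $\bar O:=O/s^e\mfm$, where $\CJ$ is the base change of $J_\epsilon$. Choose coordinates on the formal group of $J_\epsilon$ lifting those on $\widehat J$. The point $P:=\tilde x_1-z$ lies in this formal group and satisfies $[p]_{J_\epsilon}(P)=-pz$. The power series $[p]_{J_\epsilon}$ and $[p]_J$ differ by $\epsilon$ times a series without constant term. Since $\epsilon\mfm=0$ in $\bar O$, we get $[p]_J(P)=-pz$. Finally, $z\equiv x_1$ modulo $s^e$, so we may take for $P_1$ any lift to $O$ of the coordinates of $P$. \qed

Our next lemma provides the arcs.

\begin{lemma}\label{arcs}
Let $B\subseteq Q$ and $B'\subseteq Q'$ be subspaces with $\dim B+\dim B'>3g-3+c$. Then there is an arc such that $\xi|_B\not=0$ and such that either $e'=\infty$ or $\xi'|_{B'}\not=0$. If $B\subseteq UV$, the case $e'=\infty$ does not occur.
\end{lemma}

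{\bf Proof} (of \ref{arcs}). Choose bases of complements of $B$ and $B'$, and lift them to the maximal ideals of the two universal deformation rings. Let $\mathfrak a\subseteq A$ be the ideal generated by their images. It has fewer than $3g-3-c$ generators, so $\dim A/\mathfrak a>\dim A/I$. Hence there is a prime $\mathfrak p\supseteq\mathfrak a$ with $\mathfrak p\not\supseteq I$ and $\dim A/\mathfrak p=1$. The normalization of $A/\mathfrak p$ gives an arc with $e<\infty$, for which $\xi$ and $\xi'$ vanish on the chosen complements. This proves the first assertion.

If $e'=\infty$, then $\Pi'=0$. So $\Pi=0$ by (\ref{funct}), and $\xi$ vanishes on $UV$ by Lemma \ref{lead}. This proves the second assertion. \qed

Taking $B'=Q'$, we see that
\begin{equation}\label{small}
\mbox{if $\xi|_B=0$ for every arc, then $\dim B\leqslant c$.}
\end{equation}

\begin{lemma}\label{fgroup}
Let $G$ and $G'$ be $p$-divisible formal groups over $k$ and let $0\not=\psi\in\Hom(G,G')\otimes\mQ$. There are $j\in\mZ$ and a non-zero linear form $\ell$ in the coordinates of $G$ with the following properties. We have $v(\psi P)=p^jv(P)$ whenever $v(\ell(P))=v(P)$, and $\psi$ is a homomorphism if $j\geqslant 0$.
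\end{lemma}

{\bf Proof} (of \ref{fgroup}). For large $n$, $F^n\psi$ is a homomorphism, because $G'$ is connected. As $\psi\not=0$, there is a largest $j$ such that $F^{-j}\psi$ is a homomorphism. Its differential is non-zero, since otherwise it would factor through Frobenius. Take for $\ell$ a non-zero component of this differential. \qed

We can now prove (a). The linear algebra in this step goes back to \cite{CGT}; see also \cite[par. 3]{LW}. Consider the pairs $(u,u')\in\End(T)^2$ such that $q(ux,y)=q(x,u'y)$ for all $x,y$ and all arcs. They form a saturated submodule $\cal E$ of $\End(T)^2$, which contains $(1,1)$. Such a pair induces endomorphisms $\bar u,\bar u'$ of $U$. By Lemma \ref{lead} and (\ref{small}), the span $B$ of the elements
$$\bar u(\alpha)\,\alpha'-\alpha\,\bar u'(\alpha')\qquad(\alpha,\alpha'\in U)$$
has dimension at most $c$, and $c<f-1$.

Subtract an eigenvalue of $\bar u$ from both $\bar u$ and $\bar u'$. This does not change $B$, and now $\ker\bar u\not=0$. The space $B$ contains both $(\ker\bar u)({\rm im}\,\bar u')$ and $({\rm im}\,\bar u)(\ker\bar u')$. If all four factors are non-zero, one of these products has dimension $\geqslant f-1$ by (\ref{hopf}). If $\bar u'$ is injective, or if exactly one of $\bar u$ and $\bar u'$ is zero, one of them has dimension $\geqslant f$. So $\bar u=\bar u'=0$. Thus ${\cal E}/p{\cal E}$ is spanned by $(1,1)$, and ${\cal E}=\mZ_p\cdot(1,1)$.

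Let $\psi\in\End(\CJ[p^\infty])$. By (\ref{funct}), the pair $(\psi_0,\psi_0^\dagger)$ defines an element of $\cal E$. After subtracting a scalar, we may therefore suppose that $\psi_0$ vanishes on $T$. Then $\psi_0\circ\Pi=0$ for every arc. Suppose that $\psi_0$ is non-zero on $\widehat J$. By Lemmas \ref{fgroup} and \ref{lead}, there is then $0\not=\ell\in V$ such that $\xi$ vanishes on $U\ell$ for every arc. This contradicts (\ref{small}), since $f>c$. So $\psi_0=0$, and $\psi=0$ by rigidity. This proves (a).

Next we prove (b). An element of $Q^\vee$ vanishing on $UV$ has rank at most $h$. By Proposition \ref{geom} (d), $UV$ thus has codimension at most $h$ in $Q$. Let $\mathfrak a\subseteq A$ be generated by $I'$ and by lifts of a basis of a complement of $UV$. If we had $\dim A/\mathfrak a>\dim A/I$, the proof of Lemma \ref{arcs} would give an arc with $e'=\infty$ and $\xi|_{UV}\not=0$, and we saw there that this is impossible. So $\dim A/I'-h\leqslant\dim A/I$, which gives (b).

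We come to (c), which is the heart of the proof. By (a), we have $\phi^\dagger\phi=m$ for some $m\in\mQ_p^*$. After multiplying $\phi$ by a power of $p$, we can find bases $(x_i)$ of $T$ and $(x'_i)$ of $T'$ such that
$$\phi_0(x_i)=p^{a_i}x'_i,\qquad 0=a_1\leqslant a_2\leqslant\dots\leqslant a_f.$$
Write $\omega_i:=\omega_{x_i}$ and $q_{ij}:=q(x_i,x_j)$, and similarly for $C'$. Let $\mu:={\rm ord}_p(m)$. By (\ref{funct}) we have $p^{a_i+a_j}q'_{ij}=m\,q_{ij}$. So (\ref{scale}) gives
\begin{equation}\label{val}
p^{a_i+a_j}\,v(q'_{ij})=p^\mu\,v(q_{ij})
\end{equation}
for every arc. For an integer $t\geqslant 0$, put
$$H_t:=\langle\omega_i\omega_j\mid a_i+a_j>t\rangle\subseteq Q,\qquad
L_t:=\langle\omega'_i\omega'_j\mid a_i+a_j\leqslant t\rangle\subseteq Q'.$$
The following inequality is close in spirit to the comparison of Frobenius twists of coordinates in the theory of algebraic matroids (see \cite{BDP}).

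\begin{lemma}\label{threshold}
For all $t\geqslant 0$ we have $\dim H_t+\dim L_t\leqslant 3g-3+c$.
\end{lemma}

{\bf Proof} (of \ref{threshold}). Otherwise Lemma \ref{arcs} gives an arc with $\xi|_{H_t}\not=0$ and $\xi'|_{L_t}\not=0$. By Lemma \ref{lead}, there is then a pair $(i,j)$ with $a_i+a_j>t$ and $v(q_{ij})=e$. Since $v(q'_{ij})\geqslant e'$, equation (\ref{val}) gives $p^\mu e\geqslant p^{t+1}e'$. There is also a pair with $a_i+a_j\leqslant t$ and $v(q'_{ij})=e'$, which gives $p^te'\geqslant p^\mu e$. As $e$ and $e'$ are finite and positive, these inequalities are incompatible. \qed

\begin{lemma}\label{etale}
All the $a_i$ vanish.
\end{lemma}

{\bf Proof} (of \ref{etale}). For a real number $t$, let $N(t)$ be the number of $i$ with $a_i\leqslant t$. Suppose that $N(0)<f$, and put $\delta:=c+2h$. We shall show by induction that for every integer $t\geqslant 0$,
\begin{equation}\label{ind}
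N(0)+N(t-1)\leqslant 3\delta+13.
\end{equation}
For large $t$ this implies $f\leqslant 3\delta+13$, which contradicts (\ref{bound}).

The space $L_0$ is the square of a subspace of $V'$ of dimension $N(0)$. The space $H_0$ is the product of $U$ with a subspace of $U$ of dimension $f-N(0)>0$. Proposition \ref{geom} (b), applied to $C'$ and to $C$, and Lemma \ref{threshold} give
$$(3N(0)-6)+(f+2(f-N(0))-6)\leqslant 3g-3+c.$$
So $N(0)\leqslant c+3h+9$. Since $N(-1)=0$, this proves (\ref{ind}) for $t=0$.

Now suppose that (\ref{ind}) holds for $t$, and let $\eta\in Q^\vee$ vanish on $H_t$. Suppose that $i_0$ and $j_0$ are such that $a_i+a_j>t$ whenever $i>i_0$ and $j>j_0$. Then $V$ has subspaces of codimensions $i_0+h$ and $j_0+h$ that are orthogonal for $\beta_\eta$. So $\eta$ has rank at most $i_0+j_0+2h$. We use this twice.

First take $(i_0,j_0)=(N(0),N(t-1))$. By (\ref{ind}), the rank of $\eta$ is at most $3c+8h+13$. By (\ref{bound}) we have
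$$3(3c+8h+13)<g-c-9.$$
So Proposition \ref{geom} (d) applies to the annihilator of $H_t$: its dimension is at most the largest rank of one of its elements.

Next take $i_0=j_0=r$, where $r:=N(t/2)$. This shows that the largest rank is at most $2r+2h$. So $H_t$ has codimension at most $2r+2h$, and Lemma \ref{threshold} gives
$$\dim L_t\leqslant 2r+\delta.$$
On the other hand, $L_t$ contains the square of $\langle\omega'_1,\dots,\omega'_r\rangle$, so $\dim L_t\geqslant 3r-6$ by Proposition \ref{geom} (b). Therefore $r\leqslant\delta+6$ and $\dim L_t\leqslant 3\delta+12$. Finally, $L_t$ contains a product of two spaces of dimensions $N(0)$ and $N(t)$. By (\ref{hopf}) we get $N(0)+N(t)\leqslant 3\delta+13$, which is (\ref{ind}) for $t+1$. \qed

We now know that $\phi_0(T)=T'$. The Frobenius isogeny is bijective on $k$-points and satisfies $F^\dagger F=p$. If $\mu<0$, replace $\CC'$ by its twist $\CC'^{(p^{-\mu})}$ over $A$ and $\phi$ by $F^{-\mu}\circ\phi$. If $\mu>0$, replace $\CC$ by $\CC^{(p^\mu)}$ and $\phi$ by $\phi\circ F^{-\mu}$. The assumptions of the theorem are preserved, because twisting replaces $I$ by a Frobenius power of $I$. So we may suppose that $\mu=0$. To prove (c), it remains to show that $\phi_0$ induces an isomorphism $\widehat J\to\widehat J'$.

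Suppose that $\phi_0$ is not a homomorphism on $\widehat J$. Let $\ell\in V$ and $j<0$ be given by Lemma \ref{fgroup}. By Proposition \ref{geom} (b) and (\ref{bound}), we have
$$\dim U\ell+\dim U'^2\geqslant 4f-6>3g-3+c.$$
So there is an arc with $\xi|_{U\ell}\not=0$ and $\xi'|_{U'^2}\not=0$. Choose $i$ with $\xi(\omega_i\ell)\not=0$. Lemmas \ref{lead} and \ref{fgroup} give
$$e'\leqslant v(\Pi'(x'_i))=v(\phi_0(\Pi(x_i)))=p^je<e.$$
But some $q'_{i_1i_2}$ has valuation $e'$, so that $e'=v(q_{i_1i_2})\geqslant e$ by (\ref{val}). This is a contradiction. The same argument, with $B=U^2$ and $B'=U'\ell'$ for a suitable $\ell'\in V'$, shows that $\phi_0^{-1}$ is a homomorphism on $\widehat J'$. This completes the proof of (c).

Finally we prove (d). By Proposition \ref{geom} (c) with $\rho=0$, the map $\xi\mapsto\beta_\xi$ is injective for both curves. We claim that in both cases of (d) there is an identification $V=V'$ such that
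\begin{equation}\label{match}
\mbox{for every arc, $e=e'$ and $\beta_{\xi'}$ is a non-zero multiple of $\beta_\xi$.}
\end{equation}
Here, in the case $h=0$, we first make the twist and the rescaling carried out in the proof of (c). Then $U=V$, $U'=V'$ and $q'_{ij}=m\,q_{ij}$ with $m\in\mZ_p^*$. So (\ref{match}) follows from Lemma \ref{lead}, if we identify $\omega_i$ with $\omega'_i$.

If instead $\phi$ is an isomorphism, we identify $V$ and $V'$ by its differential. By the Serre--Tate theorem \cite[Th. 1.2.1]{Katz}, deforming an abelian variety is equivalent to deforming its $p$-divisible group. So $e$ is the exact order to which $\CJ[p^\infty]$ is constant along the arc. Moreover $\pm\beta_\xi$ is the class in $\Lie(J)\otimes\Lie(J^\vee)$ of its deformation modulo $s^{e+1}$, and this class is functorial (see \cite[chap. V]{Messing}). Since $\phi^\dagger\phi\in\mZ_p^*$, we again obtain (\ref{match}).

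From here on we argue along the lines of \cite{MNP}. Let $\Lambda\subseteq Q'^\vee$ be the subspace of those $\eta'$ such that $\beta_{\eta'}=\beta_\eta$ for some $\eta\in Q^\vee$. Let $d$ be its codimension. If $d>c$, apply Lemma \ref{arcs} with $B=Q$ and with $B'$ the annihilator of $\Lambda$. The resulting arc contradicts (\ref{match}). So $d\leqslant c$.

View $C$ and $C'$ as canonical curves in the projective space of lines in $V^\vee$. The evaluations at the points of $C'$ span $Q'^\vee$. So if $y_0,\dots,y_d$ are general points of $C'$, then $\Lambda$ contains a linear combination of the corresponding evaluations in which no coefficient vanishes. The associated map $V\to V^\vee$ has rank $d+1$, and its image is the span of the $y_i$. By Proposition \ref{geom} (c), this is also the span of an effective divisor $D$ of degree $d+1$ on $C$.

Keep $y_0$ and make a second general choice of $y_1,\dots,y_d$. We obtain a second divisor $D_1$ on $C$, and the spans of $D$ and $D_1$ meet exactly in $y_0$. The degree of $D\vee D_1$ is at most $2c+2$, which is less than the gonality of $C$. So $D\vee D_1$ imposes independent conditions on $V$, and the intersection of the two spans is the span of $D\wedge D_1$. Hence $y_0\in C$. Since $y_0$ was a general point of $C'$, the two canonical curves coincide. This proves (d). \qed

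\subsection{Proof of Theorem \ref{main}}

Let $C$ and $C'$ be as in Theorem \ref{main}, and choose an isogeny $\phi_0:J(C)\to J(C')$. There is a smooth connected variety $S$ over $\bar\mF_p\subseteq k$, with a point $\sigma\in S(k)$ lying over its generic point, such that $C$, $C'$, $\phi_0$ and all the endomorphisms of $J(C)$ are fibres at $\sigma$ of objects over $S$. After shrinking $S$, we may suppose that the $p$-rank is constant on $S$.

Let $A$ be the completed local ring of $S_k$ at $\sigma$, and let $\CC$ and $\CC'$ be the resulting deformations over $A$. The universal deformation ring of $C$ is finite over the completed local ring of $M_{g,k}$. So $\dim A/I$ is the dimension at $\sigma$ of the fibre of the moduli map $S_k\to M_{g,k}$. As $\sigma$ lies over the generic point of $S$, we obtain $\var(\CC)=\Mod(C)$. Likewise $\var(\CC')=\Mod(C')$.

By Proposition \ref{geom} (a), the curve $C$ is $c$-general, so Theorem \ref{formal} applies. Its part (b) gives $\Mod(C')\geqslant 3g-3-c-h$. Hence $C'$ is $(c+h)$-general. By part (c), there are $a,n\in\mZ$ such that the quasi-isogeny
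$$p^aF^n\circ\phi_0:J(C)\to J(C'^{(p^n)})$$
induces an isomorphism of $p$-divisible groups. It is integral at every other prime, so it is an isogeny of degree prime to $p$. We now repeat the construction of $S$ and $A$ with this isogeny in place of $\phi_0$. It induces an isomorphism of $p$-divisible groups over $A$, and Theorem \ref{formal} (d) gives $C\simeq C'^{(p^n)}$.

If two distinct Frobenius twists of $C$ were isomorphic, the moduli point of $C$ would be defined over a finite field. This is impossible because $\Mod(C)>0$. So (a) is proved.

For (b), note that $\End(J(C))\otimes\mZ_p$ embeds in $\End(\CJ[p^\infty])$, which is $\mZ_p$ by Theorem \ref{formal} (a). So $\End(J(C))=\mZ$, and each group $\Hom(J(C),J(C^{(p^n)}))$ is infinite cyclic. For $n\geqslant 0$, the degree of $F^n$ is a power of $p$. Moreover $F^n$ is not divisible by $p$, since it is injective on the non-zero group $J(C)[p](k)$. So $F^n$ is a generator. The assertion about the Verschiebung follows by duality. \qed

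\end{document}
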